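# Mean-Payoff Stochastic Games with Distributional Entropy Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Latha, Reji and Trivedi introduced zero-sum games in which two players steer a probability distribution over a finite turn-based arena, with its Shannon entropy as stage reward. They analysed discounted payoffs under three semantics and left mean payoff open. We determine, for each semantics, whether a long-run value always exists.

Our main result is an effective Mertens–Neyman theorem for averaged-distribution semantics. On every arena, and for every continuous concave reward, the upper and the lower game both have a uniform value. For entropy, these values can be computed to any precision. No ergodicity or acyclicity is assumed. The proof shows that both players have finite certificates, and rests on a polyhedral approximation theorem for convex potentials of piecewise-linear nonexpansive maps.

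Sampled-profile semantics behaves differently. We construct an arena whose discounted entropy values have no limit as the discount tends to one.

## 1 Introduction

Finite zero-sum stochastic games have a robust long-run theory. Their discounted values converge [9]. The limit is a *uniform value*, meaning that each player can almost secure it with a single strategy over all sufficiently long horizons [16]. This value can also be approximated algorithmically [12].

**Games on distributions.** Krishna, Latha, Reji and Trivedi [1] ask how much of the classical theory remains when the configuration is a distribution and the reward is nonlinear. In their games, Min routes the mass at her states so as to concentrate the distribution, and Max routes the mass at his states so as to spread it. They study three semantics, which differ in whether random choices split mass or are sampled. Their results rely on a fixed discount, and they pose mean payoff as an open problem.

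**Why the long run is difficult.** The nearest well-studied games on distributions are blind stochastic games, where one action is applied to all the mass. There the classical theory fails in two ways. Discounted values need not converge [24], and even with one player the long-run value cannot be approximated by an algorithm [15]. Positive results for two players therefore restrict the transitions, for example by making the process forget its past [10, 11]. The arenas of [1] have no such restriction. Mass may be absorbed, may circulate forever, or may leak arbitrarily slowly.

**Existence: averaging versus sampling.** We prove that under averaging the upper and the lower game always have uniform values. Concavity and continuity are the only properties of entropy that we use. Under sampled-profile semantics the players cannot split the mass at a state, and we show that the discounted values may oscillate. This reverses the discounted picture of [1], where averaging destroys determinacy and sampling restores it.

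**Algorithms and certificates.** Under averaging, fix a threshold and a tolerance. We show that the simplex is covered by two finitely described sets. From the first, Min keeps the average reward below the threshold. From the second, Max keeps it above the threshold, up to the tolerance, by solving one linear program per round. Searching for such a cover approximates the value.

| Semantics | Uniform value | Approximation |
|---|---|---|
| Averaged distribution (upper and lower) | exists (Theorem 3) | computable (Theorem 6) |
| Sampled profile | may not exist (Theorem 4) | — |
| Sampled transition | exists (Remark 5) | computable (Remark 5) |

**Related Work.** Uniform values exist in one-player nonexpansive problems on compact state spaces [17] and in commutative blind games [22]. Limit values exist in strongly acyclic gambling games [14]. Chatterjee, Lurie, Saona and Ziliotto obtain both existence and approximability for ergodic blind games [10] and for hidden games with a Doeblin condition [11]. Bäuerle [8] treats average rewards of a population distribution for a single controller.

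For MDPs viewed as distribution transformers, Akshay et al. synthesise invariants for safety [4] and for entropy bounds [5], with completeness guarantees relative to a template. Our Corollary 2 shows that polytopes always suffice for convex safety with a margin, even against an adversary. Ashok et al. [6] approximate the Pareto sets of stochastic games with several reachability objectives.

Our passage from distributions to vectors of prices follows the duality used for games with incomplete information [7]. The resulting problem is a switched and convexified relative of Kohlberg's theorem on piecewise-linear nonexpansive maps [13]; see [3] for escape rates of switched nonexpansive maps. We use derived games in the spirit of Rosenberg and Sorin [19], and glue local approximations by maxima as Richberg does [18]. The counterexample uses the trade-off between speed and quadratic risk found by Vigeral [23] and Ziliotto [24], with Ziliotto's idea of giving the players different geometric grids of speeds. What is new there is its realisation by statewise actions and entropy.

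**Contributions.**

1. *Finite certificates.* Under averaging, both players have complete families of finite certificates (Theorem 1).
2. *Uniform value.* The upper and lower averaged games have uniform values for every continuous concave reward (Theorem 3).
3. *Nonexistence.* Sampled-profile entropy games need not have a limit value (Theorem 4).
4. *Decidability.* The averaged mean-payoff gap problems are decidable, and the discounted values converge at a computable rate (Theorem 6).

## 2 Problem Definition

Write $\mathcal D(S)$ for the distributions on a finite set $S$, $\mathrm{Ent}$ for entropy in bits, and $\|\cdot\|$ for the supremum norm.

**Our game setting.** An arena has $n$ states $S=S_{\min}\uplus S_{\max}$, finite nonempty action sets $A(s)$, and transition laws $\Delta(s,\alpha)\in\mathcal D(S)$. A *pure profile* of a player selects an action at each of that player's states. A *mixed action* selects a distribution on actions at each of them. The mixed actions of Min and Max form polytopes $\mathcal X$ and $\mathcal Y$. If $\pi$ combines $x\in\mathcal X$ and $y\in\mathcal Y$, put
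$$\Upsilon_{x,y}(\mu)=\sum_{s}\mu(s)\sum_{\alpha}\pi(s)(\alpha)\,\Delta(s,\alpha).$$

**Three semantics.** Under averaged-distribution semantics ($\mathsf{av}$), $\mu_{t+1}=\Upsilon_{x_t,y_t}(\mu_t)$. Under sampled-profile semantics ($\mathsf{sp}$), the players independently draw pure profiles $a_t,b_t$, and $\mu_{t+1}=\Upsilon_{a_t,b_t}(\mu_t)$. Under sampled-transition semantics ($\mathsf{st}$), one successor is also drawn for each state and receives all its mass.

The averaged game is not determined [1], so it gives two games. In each round of the *upper game*, Min announces $x_t$ and Max then chooses $y_t$. In the *lower game*, the order is reversed. By the Bellman characterisation in [1], their discounted values $V^+_\gamma$ and $V^-_\gamma$ are the upper and lower values studied there.

**Uniform value.** For a stage reward $r:\mathcal D(S)\to\mathbb R$, let $e_N=\sum_{t<N}r(\mu_t)$. Max *guarantees $c$ with constant $C$* if he has a strategy that ensures $e_N\ge cN-C$ for all $N$, whatever Min does. For Min the requirement is $e_N\le cN+C$. Under the sampled semantics, $e_N$ is replaced by its expectation.

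A number $v$ is the *uniform value* if, for every $\varepsilon>0$, Max guarantees $v-\varepsilon$ and Min guarantees $v+\varepsilon$ with some constant $C$. Since
$$(1-\gamma)\sum_{t\ge0}\gamma^t r(\mu_t)=(1-\gamma)^2\sum_{N\ge1}\gamma^{N-1}e_N,$$
the discounted value then satisfies
$$|V_\gamma-v|\le\varepsilon+C(1-\gamma).\tag{1}$$
Under averaging, $v$ is also the value for each of the mean payoffs $\liminf e_N/N$ and $\limsup e_N/N$.

> **Problem: Mean-payoff gap value.** The input is a rational arena, a rational initial distribution, and rationals $c$ and $\varepsilon_0>0$. The reward is entropy. Distinguish uniform value at most $c-\varepsilon_0$ from uniform value at least $c+\varepsilon_0$.

## 3 Finite Certificates

This section concerns the upper game, the threshold $0$, and a reward
$$r(\mu)=\min_{q\in Q}\langle\mu,q\rangle,$$
where $Q\subset\mathbb R^S$ is finite and nonempty. Put $R=\max_{q\in Q}\|q\|$.

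**Prices.** For $u\in\mathbb R^S$, let $(Tu)(s)$ be the minimum of $\langle\Delta(s,\alpha),u\rangle$ over $\alpha$ if $s\in S_{\min}$, and the maximum if $s\in S_{\max}$. Actions attaining this extremum, and pure profiles made of them, are *$u$-greedy*. For all $\mu,u,x$,
$$\max_{y}\,\langle\Upsilon_{x,y}(\mu),u\rangle\ge\langle\mu,Tu\rangle,\quad\text{with equality if $x$ is $u$-greedy.}\tag{2}$$

The map $T$ is piecewise linear, positively homogeneous, order preserving and nonexpansive, and it commutes with adding constants. By [2, Theorem 2.1], every bounded orbit of a continuous, order-preserving, positively homogeneous self-map of $\mathbb R^n_{\ge0}$ converges to a periodic orbit of length at most $3^n$. Hence, with $L=(3^n)!$, the sequence $(T^{kL}u)_k$ converges for every $u$.

A *cycle* is a family $p=(p_j)_{j\in\mathbb Z_L}$ with $Tp_{j+1}=p_j$. In the *$p$-game from $(j,\mu)$*, Min must use a $p_{j+t+1}$-greedy pure profile at time $t$, while Max is unrestricted. By (2), the quantity $\langle\mu_t,p_{j+t}\rangle$ never increases in this game.

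**Certificates for Min.** Let $O_0=\emptyset$. The set $O_{k+1}\subseteq\mathcal D(S)$ is obtained by adding to $O_k$:

- **(A)** every $\mu$ for which some pure profile $a$ satisfies $\Upsilon_{a,y}(\mu)\in O_k$ for all $y$;
- **(B)** every set $\{\mu:\langle\mu,p_0\rangle<b\}$, where the cycle $p$ and the real number $b$ have the following property. Whenever $\langle\nu,p_j\rangle<b$, Min can force, in the $p$-game from $(j,\nu)$, a time $1\le t\le k$ with $\mu_t\in O_k$ or $e_t\le0$.

**Certificates for Max.** A function is *polyhedral* if it is a maximum of finitely many affine functions. An *$\varepsilon$-certificate* is a polyhedral $h:\mathbb R^S\to\mathbb R$ with
$$h(q+Tu)\le h(u)+\varepsilon\qquad(q\in Q,\ u\in\mathbb R^S).$$
Its *region* is $D(h)=\{\mu\in\mathcal D(S):h(u)+\langle\mu,u\rangle\ge0\text{ for all }u\}$.

**Theorem 1 (Finite certificates).** *Let $\varepsilon>0$.*

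1. *From $O_k$, Min guarantees $0$ with constant $k^2R$.*
2. *If $h$ is an $\varepsilon$-certificate, then from $D(h)$ Max guarantees $-\varepsilon$ with constant $h(0)$. His choice depends only on $\mu_t$ and $x_t$.*
3. *There are $k$ and an $\varepsilon$-certificate $h$ with $O_k\cup D(h)=\mathcal D(S)$.*

*Proof intuition (full proof in Appendices A and B).* Let $Z$ be the set of distributions that lie in no $O_k$. By (A), Max can stay in $Z$. By (B), for each cycle $p$ he can earn nonnegative total reward in the $p$-game from some point of $Z$ that minimises the price $p$. This gives a local certificate near the ray through $p$. Each local problem has one more translation symmetry than the original one, so by induction its certificate can be made polyhedral. A strictly convex perturbation then lets us glue finitely many local certificates by taking their maximum.

The same argument applies to safety (Appendix B.3).

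**Corollary 2 (Polytope invariants).** *Suppose that Max can keep the upper game from $\mu_0$ inside a closed convex set $K$ forever. For every $\varepsilon>0$ there is a polytope that contains $\mu_0$, lies within $\ell_1$-distance $\varepsilon$ of $K$, and in which Max can keep the play from each of its points.*

## 4 Uniform Values Across the Three Semantics

**Theorem 3 (Uniform value under averaging).** *For every arena and every continuous concave reward, the upper and the lower game have uniform values $v^+(\mu)$ and $v^-(\mu)$ from every $\mu$. For each $\varepsilon>0$, one constant $C$ serves both players from all $\mu$, and Max can play stationarily. In particular, $V^\pm_\gamma\to v^\pm$ uniformly as $\gamma\to1$.*

*Proof intuition (full proof in Appendix B.3).* Approximate the reward by a minimum of linear functions, and apply Theorem 1 on a fine grid of thresholds. The lower game is an upper game on an arena in which each round is split in two.

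**Theorem 4 (No limit under sampled profiles).** *There are a rational arena and a rational initial distribution whose discounted entropy value under $\mathsf{sp}$ does not converge as $\gamma\to1$. In particular, there is no uniform value.*

*Proof intuition (full proof in Appendix C).* Five nearly equal lumps of mass circulate. The threat of absorption forces each player to treat all five alike. By waiting before acting, a player can move one imbalance in a favourable direction by about $\beta$, at the cost of moving a second imbalance unfavourably by about $\beta^2$. The values of $\beta$ available to the two players lie on interlaced geometric grids. As $\gamma\to1$, the useful scale belongs to each player in turn.

**Remark 5 (Sampled transitions, and one player).** Under $\mathsf{st}$, at most $n^n$ distributions are reachable [1]. The game is thus a finite stochastic game whose rewards are functions of the observed configuration. It has a uniform value by [16], which can be approximated by [12] after rounding the rewards. If Max owns no state, the discounted $\mathsf{sp}$ and $\mathsf{av}$ values coincide [1]. In that case Theorems 3 and 6 give a computable limit under $\mathsf{sp}$ as well.

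## 5 Decidability of the Gap Problem

**Theorem 6 (Approximation under averaging).** *The mean-payoff gap problem is decidable for the upper and the lower game. Given a rational arena and a rational $\varepsilon>0$, the constant $C$ of Theorem 3 for entropy is computable.*

By (1), this gives a computable rate of convergence for the discounted values. The theorem extends to every concave reward that can be effectively and uniformly approximated by minima of rational linear functions.

*Proof intuition (full proof in Appendix B.4).* The existence of a cover as in Theorem 1 of a given size is a first-order sentence over the reals. We test increasing sizes until one succeeds.

## 6 Conclusion

The existence and approximability of the uniform value both extend to concave rewards of the state distribution, provided that the players can split mass. When profiles are sampled and transitions are averaged, even the limit of the discounted values can fail to exist.

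Our algorithm is a terminating search, and we give no bound on its running time. The complexity of the gap problem and exact comparison with a threshold remain open. So does the long-run theory of the fourth semantics mentioned in [1], which averages actions and samples transitions.

## Guide to the appendix

| | Contents | Supports |
|---|---|---|
| A | Polyhedral potentials for nonexpansive maps | Theorem 1 |
| B | Certificates, uniform value, algorithm | Theorems 1, 3, 6; Corollary 2 |
| C | The oscillating arena | Theorem 4 |

## A Polyhedral Potentials

### A.1 Systems, invariants and potentials

Keep $L$, $Q$ and $R$ fixed. Let $U=\mathbb Z_L\times\mathbb R^n$, and call its $L$ copies of $\mathbb R^n$ *layers*. Sums, distances and convex hulls are taken within a layer. A function on $U$ is convex, sublinear or polyhedral if it is so on each layer.

A *system* is a map $T:U\to U$ that sends layer $j+1$ to layer $j$, is positively homogeneous, piecewise linear and nonexpansive, and for which $(T^{kL}u)_k$ converges for every $u$. A point is *periodic* if $T^Lu=u$. Its orbit is a *cycle* $p=(p_j)$. The expression $u+p$ adds to $u$ the component of $p$ in the layer of $u$.

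For a cycle $p$, piecewise linearity gives $\rho>0$ and a positively homogeneous, piecewise-linear map $T^p$ with
$$T(tp+u)=tp+T^pu\qquad\text{whenever }\|u\|\le\rho t.\tag{3}$$
This map is nonexpansive, and $(T^p)^ku=T^k(p+u)-p$ when $\|u\|\le\rho$. So $T^p$ is again a system. We have $T^0=T$, and $T^p(u+tp)=T^pu+tp$ for all real $t$.

An *invariant* of $T$ is a sublinear $H:U\to\mathbb R$ with $H\circ T\le H$. It takes a single value $H(p)$ on each cycle. Its directional derivative
$$H^p(u)=\lim_{t\to\infty}\bigl(H(tp+u)-tH(p)\bigr)$$
is an invariant of $T^p$ by (3). Moreover, $H^p\le H$ and $H^p(u+tp)=H^p(u)+tH(p)$ for all real $t$.

For $\delta\ge0$, a *$\delta$-potential* of $T$ is a convex $h:U\to\mathbb R$ with
$$h(q+Tu)\le h(u)+\delta\qquad(q\in Q,\ u\in U).$$
Write $h\prec H$ if $h(u+z)\le h(u)+H(z)$ for all $u,z$. An invariant $H$ is *$\delta$-good* for $T$ if, for every cycle $p$, the system $T^p$ has a $\delta$-potential $h\prec H^p$.

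**Lemma 7 (Heredity).** *If $H$ is $\delta$-good for $T$, then $H^p$ is $\delta$-good for $T^p$.*

*Proof.* Let $p'$ be a cycle of $T^p$. By (3), for small $t>0$ the family $p+tp'$ is a cycle of $T$, and $T^{p+tp'}=(T^p)^{p'}$. Take $\delta$-potentials $h_t\prec H^{p+tp'}$ of this system.

They have a common Lipschitz constant. The potential inequality at $u=0$, taken around the $L$ layers, bounds the differences between their values at the origins. After subtracting constants, they therefore converge along some sequence $t\to0$ to a $\delta$-potential $h$.

For $s>0$, convexity gives
$$H^{p+tp'}(z)\le\frac{H(p+tp'+tsz)-H(p+tp')}{ts}\ \xrightarrow{\,t\to0\,}\ \frac{H^p(p'+sz)-H^p(p')}{s}.$$
Letting $s\to0$ shows that $h\prec(H^p)^{p'}$. ∎

A linear space $\Lambda$ of cycles is *neutral* for $(T,H)$ if
$$T(u+\ell)=Tu+\ell,\qquad H(u+\ell)=H(u)+H(\ell)\qquad(u\in U,\ \ell\in\Lambda).$$
A cycle is determined by any one of its points, so $\dim\Lambda\le n$. For every cycle $p$, the space $\Lambda+\mathbb Rp$ is neutral for $(T^p,H^p)$.

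Put $|u|=\min_{\ell\in\Lambda}\|u-\ell\|$. This seminorm is polyhedral and is an invariant of $T$ and of every $T^p$. The map $T$ acts on $U/\Lambda$ and is nonexpansive there.

**Proposition 8 (Polyhedral approximation).** *Let $H$ be $\delta$-good for $T$, and let $\Lambda$ be neutral. For every $\varepsilon>0$, the system $T$ has a polyhedral $(\delta+\varepsilon)$-potential $h$ with $h\ge H$ and $h\prec H+\varepsilon|\cdot|$.*

### A.2 A strict invariant

**Lemma 9.** *Every nonempty compact $K\subseteq U/\Lambda$ with $K\subseteq\operatorname{conv}T(K)$ contains the class of a periodic point.*

*Proof.* A *tube* is a sequence $(A_t)_{t\ge0}$ of nonempty compact subsets of $K$, lying in consecutive layers, with $A_t\subseteq\operatorname{conv}T(A_{t+1})$. The layers of $K$ form a tube. Shifts of tubes are tubes. Every sequence of tubes has a subsequence that converges termwise, in Hausdorff distance, to a tube.

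Fix $\theta>0$. Call tubes $(A_t)$ and $(B_t)$ *separated* if they start in the same layer and $|a-b|\ge\theta$ for all $t$, $a\in A_t$ and $b\in B_t$. Since $K$ is compact, there is a pairwise separated family of maximum size. Let $(A_t)$ be a member, and put $d=\sup_t\operatorname{diam}A_t$. By shifting the whole family and passing to a limit, we may assume that $\operatorname{diam}A_0=d\ge\operatorname{diam}A_t$ for all $t$.

Suppose that $a,b\in A_t$ are at distance $d$. Write $a=\sum_i\alpha_iTa_i$ and $b=\sum_k\beta_kTb_k$ as convex combinations with positive weights and with $a_i,b_k\in A_{t+1}$. Then
$$d\le\sum_{i,k}\alpha_i\beta_k|a_i-b_k|\le d,$$
so every $|a_i-b_k|$ equals $d$.

Start from two points of $A_0$ at distance $d$ and repeat this, fixing one representation for each point. We obtain two tubes inside $(A_t)$, all of whose cross distances equal $d$. If $d\ge\theta$, replacing $(A_t)$ by these two tubes enlarges the family. Hence $d<\theta$.

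Letting $\theta\to0$ yields points $w_t\in K$ with $w_t=Tw_{t+1}$. The continuous functions $\varphi_k(w)=|T^{(k+1)L}w-T^{kL}w|$ decrease pointwise to zero. By Dini's theorem they do so uniformly on $K$. Since $\varphi_0(w_0)=\varphi_k(w_{kL})$ for all $k$, we get $\varphi_0(w_0)=0$.

A representative $w$ of $w_0$ thus satisfies $T^Lw=w+\ell$ with $\ell\in\Lambda$. The sequence $T^{kL}w=w+k\ell$ converges, so $\ell=0$. ∎

**Lemma 10.** *There is an invariant $G$ with $0\le G\le|\cdot|$ such that:*

- **(a)** *if $G(Tu)=G(u)$, then $u$ is periodic;*
- **(b)** *if $p\notin\Lambda$ is a cycle and $G(p+u)=G(p)+G(u)$, then $u\in\mathbb R_{\ge0}p+\Lambda$.*

*Proof.* Let $\mathcal F$ be the set of invariants $F$ with $0\le F\le|\cdot|$. They are 1-Lipschitz functions on $U/\Lambda$. Choose a sequence $(F_i)_{i\ge1}$ that is dense in $\mathcal F$ for uniform convergence on the unit ball, and put $G=\sum_i2^{-i}F_i$.

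The equality assumed in (a) or in (b) passes from $G$ to every $F_i$, and by density to every $F\in\mathcal F$. For each cycle $p$, the function $F_p(u)=\min_{t\ge0}|u-tp|$ belongs to $\mathcal F$. It vanishes exactly on $\mathbb R_{\ge0}p+\Lambda$, and all points of that set are periodic.

*Part (b).* Suppose that $F_p(u)>0$, and take $F=\max(F_p,\theta|\cdot|)$ with $\theta>0$ small. Then $F(p+u)\le F_p(u)\le F(u)$, whereas $F(p)>0$. This contradicts $F(p+u)=F(p)+F(u)$.

*Part (a).* Work in $U/\Lambda$. Let $C$ be the smallest closed set that is convex in each layer, contains $Tu$ and all the origins, and satisfies $T(C)\subseteq C$. By minimality,
$$F\le F(u)\ \text{ on }C\qquad(F\in\mathcal F).\tag{4}$$
In particular, $C$ is compact.

The closed $\theta$-neighbourhood of $C$ is mapped into itself by $T$, so $\theta$ times its gauge belongs to $\mathcal F$. That gauge therefore takes the same value at $u$ and $Tu$, and this value is at most $1$. As $\theta>0$ is arbitrary, $u\in C$.

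It follows that the subset $\operatorname{conv}T(C)$ of $C$ has all the properties defining $C$. So it equals $C$. Let $K\ni u$ be the set of maximisers of $G$ on $C$. Convexity and invariance of $G$ give $K\subseteq\operatorname{conv}T(K)$. By Lemma 9, $K$ meets a cycle $p$.

From $G(p)=G(u)$ and (4), we get $F(p)=F(u)$ for all $F\in\mathcal F$. Thus $F_p(u)=0$, and $u$ is periodic. ∎

### A.3 Proof of Proposition 8

We use downward induction on $\dim\Lambda$, for all systems, invariants and $\delta$ simultaneously. Goodness at the cycle $0$ gives a $\delta$-potential $h_0\prec H$ of $T$. If $\dim\Lambda=n$, then $H$ is linear on each layer and $h_0-H$ is constant on each layer. Adding a constant to $h_0$ settles this case.

Assume that $\dim\Lambda<n$, and put
$$\eta=\frac{\varepsilon}{2R+3},\qquad \hat H=H+\eta G,\qquad \delta'=\delta+(2R+1)\eta.$$
The space $\Lambda$ is neutral for $(T,\hat H)$. Each $G^p$ is an $R$-potential of $T^p$, so $\hat H$ is $(\delta+\eta R)$-good. Compactness below is always taken modulo $\Lambda$.

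For each $w$ with $|w|=1$, we construct a polyhedral function $m_w\prec\hat H+2\eta|\cdot|$, allowed to be $-\infty$ on whole layers. It has the following properties, for some $\theta>0$ and some constant $C_w$:

- **(i)** $m_w\ge\hat H+\frac\theta2|\cdot|$ on an open cone that contains $w$ and is stable under adding $\Lambda$;
- **(ii)** $m_w(q+Tu)\le\max\{m_w(u)+\delta',\ \hat H(u)+C_w\}$ for all $q\in Q$ and $u\in U$.

**Step 1: nonperiodic $w$.** On the layer of $w$, take a linear function $\lambda\le\hat H$ with $\lambda(w)=\hat H(w)$. It agrees with $\hat H$ on $\Lambda$. If $|u|=1$ and $Tu$ lies in this layer, then
$$\lambda(Tu)\le\hat H(Tu)\le\hat H(u).$$

Suppose that both inequalities are equalities. By Lemma 10(a), $u$ lies on a cycle $p\notin\Lambda$. Then $\hat H(p+w)\ge\lambda(p+w)=\hat H(p)+\hat H(w)$, which forces $G(p+w)=G(p)+G(w)$. By Lemma 10(b), $w$ is periodic, a contradiction.

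Compactness and homogeneity now give $\theta\in(0,\eta]$ with $\lambda(Tu)+\theta|u|\le\hat H(u)$. Set $m_w=\lambda+\theta|\cdot|$ on the layer of $w$, and $m_w=-\infty$ elsewhere. Property (i) holds by continuity. Property (ii) holds because $m_w(q+Tu)\le m_w(q)+\hat H(u)$.

**Step 2: periodic $w$.** Let $p\notin\Lambda$ be the cycle of $w$. By (3), $T=T^p$ on the open cone
$$\Gamma=\{tp+\ell+z:\ \ell\in\Lambda,\ \|z\|<\rho t\}.$$
For $u\notin\Gamma$ with $|u|=1$, consider
$$\hat H^p(Tu)\le\hat H(Tu)\le\hat H(u).$$

Suppose that both inequalities are equalities. Then $u$ is periodic by Lemma 10(a). Also,
$$\hat H(p+Tu)\ge\hat H^p(p+Tu)=\hat H(p)+\hat H(Tu),$$
so $Tu\in\mathbb R_{\ge0}p+\Lambda$ by Lemma 10(b). The same then holds for $u=T^{L-1}(Tu)$. Since $|u|=1$, this puts $u$ in $\Gamma$, a contradiction. Hence, for some $\theta\in(0,\eta]$,
$$\hat H^p(Tu)+2\theta|u|\le\hat H(u)\qquad(u\notin\Gamma).\tag{5}$$

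By Lemma 7, the induction hypothesis applies to $(T^p,\hat H^p,\Lambda+\mathbb Rp)$. It gives a polyhedral $(\delta+\eta R+\theta)$-potential $m$ of $T^p$ with $m\ge\hat H^p$ and $m\prec\hat H^p+\theta|\cdot|$. Here we used that enlarging $\Lambda$ can only decrease the seminorm.

Set $m_w=m+\theta|\cdot|$. This is a $\delta'$-potential of $T^p$, which proves (ii) on $\Gamma$. Outside $\Gamma$, (5) gives
$$m_w(q+Tu)\le m_w(q)+\hat H^p(Tu)+2\theta|Tu|\le m_w(q)+\hat H(u).$$
Property (i) follows from $\hat H^p(w)=\hat H(w)$ and continuity.

**Step 3: gluing at infinity.** Finitely many of the cones in (i) cover $\{|w|=1\}$. Let $h_1$ be the maximum of the corresponding functions $m_w$. It is finite and polyhedral, and for some $\theta'>0$,
$$h_1\ge\hat H+\theta'|\cdot|,\qquad h_1\prec H+3\eta|\cdot|.$$
When $|u|$ is large, $h_1(u)$ exceeds each of the finitely many numbers $\hat H(u)+C_w$. So by (ii) there is $M$ such that
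$$h_1(q+Tu)\le h_1(u)+\delta'\qquad\text{whenever }|u|\ge M.$$

**Step 4: the bounded part.** Both $h_0$ and $h_1$ increase by $H(\ell)$ under translation by $\ell\in\Lambda$. We may therefore add a constant to $h_0$ so that $h_0\ge h_1$ on $\{|w|\le M+R\}$.

Then $h_2=\max(h_0,h_1)$ is a $\delta'$-potential. Indeed, for $|u|\ge M$ both functions satisfy the potential inequality. For $|u|\le M$ we have $h_2(q+Tu)=h_0(q+Tu)\le h_2(u)+\delta$.

Since $h_0-H$ is bounded above, $h_2=h_1$ outside a compact set. Replace $h_0$ by a maximum of finitely many of its supporting affine functions that is within $\eta$ of $h_0$ on that set. This turns $h_2$ into a polyhedral function $h$ with $h_2-\eta\le h\le h_2$. It is a $(\delta'+\eta)$-potential, with $h\ge h_1\ge H$ and $h\prec H+3\eta|\cdot|$. The choice of $\eta$ completes the proof. ∎

## B Averaged-Distribution Semantics

### B.1 Soundness: Theorem 1, parts 1 and 2

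**Min.** We use induction on $k$. Under rule (A), Min reaches $O_k$ in one round.

Under rule (B), she plays the $p$-game in blocks of at most $k$ rounds. Each block reaches $O_k$ or has nonpositive total reward. The inequality $\langle\mu_t,p_t\rangle<b$ is preserved, so she can always start another block. On reaching $O_k$, she switches to her strategy for that set.

In either case the constant increases by at most $(k+1)R$. This gives the bound $k^2R$.

**Max.** Put $E(\nu)=\inf_u\bigl(h(u)+\langle\nu,u\rangle\bigr)$. This function is concave and piecewise linear on a polytope, and equals $-\infty$ elsewhere. We have $E\le h(0)$ everywhere and $E\ge0$ on $D(h)$.

Given $\nu$ and $x$, choose $q\in Q$ with $\langle\nu,q\rangle=r(\nu)$. The expression $h(u)+\langle\Upsilon_{x,y}(\nu),u\rangle$ is convex in $u$ and affine in $y$, and $\mathcal Y$ is compact and convex. So Sion's minimax theorem [20] lets us exchange $\max_y$ and $\inf_u$. With (2), this gives
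$$\begin{aligned}\max_yE(\Upsilon_{x,y}(\nu))&\ge\inf_u\bigl(h(u)+\langle\nu,Tu\rangle\bigr)\\&\ge\inf_u\bigl(h(q+Tu)+\langle\nu,q+Tu\rangle\bigr)-r(\nu)-\varepsilon\\&\ge E(\nu)-r(\nu)-\varepsilon.\end{aligned}\tag{6}$$
Max chooses a maximising $y$, which is a linear program. Summing (6) along the play gives $e_N\ge-\varepsilon N-h(0)$. ∎

### B.2 Completeness: Theorem 1, part 3

Each $O_k$ is relatively open; for rule (A) this uses compactness of $\mathcal Y$. Thus $Z=\mathcal D(S)\setminus\bigcup_kO_k$ is compact. If $Z$ is empty, some $O_k$ is the whole simplex, and we take $h=0$.

Otherwise, let $T$ act between consecutive layers of $U$, which makes it a system. On every layer put
$$H(u)=\max_{\mu\in Z}\,-\langle\mu,u\rangle.$$

**Step 1: $H$ is an invariant.** Let $\mu\in Z$, and let $a$ be a pure profile of Min. Some response of Max stays in $Z$. Otherwise the compact set of successors would lie in one $O_k$, and rule (A) would put $\mu$ in $O_{k+1}$. Taking $a$ to be $u$-greedy and using (2), we get $H(Tu)\le H(u)$.

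**Step 2: a strategy for each cycle.** Fix a cycle $p$, and put $b_0=-H(p)$. Then $b_0=\min_{\mu\in Z}\langle\mu,p_j\rangle$ for every $j$.

For each $k\ge1$, the pair $(p,b_0+1/k)$ fails the condition in (B) at level $k$, because its half-space meets $Z$. Games of finite length with perfect information are determined. Hence there is $(j_k,\nu_k)$ with $\langle\nu_k,p_{j_k}\rangle<b_0+1/k$ from which Max ensures, in the $p$-game, that
$$\mu_t\notin O_k\quad\text{and}\quad e_t>0\qquad(1\le t\le k).$$

A strategy of Max maps finite sequences of pure profiles to the compact set $\mathcal Y$. Pass to a subsequence along which $j_k=j$ is constant, the $\nu_k$ converge, and the strategies converge pointwise. The sets $O_k$ are open and increasing. So every play of the limit strategy in the $p$-game satisfies
$$\mu_t\in Z,\qquad e_t\ge0,\qquad\langle\mu_t,p_{j+t}\rangle=b_0\qquad(t\ge1).\tag{7}$$
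The last equality holds because this quantity starts at or below $b_0$, never increases, and is at least $b_0$ on $Z$. It implies that, at every time $t\ge1$, Max uses only $p_{j+t+1}$-greedy actions on the support of $\mu_t$.

**Step 3: $H$ is $0$-good.** For $u$ in layer $i$, define
$$h(u)=\sup\bigl\{-\langle\mu_t,u\rangle-e_t\bigr\}.$$
The supremum is over all plays of the limit strategy and all $t\ge1$ with $j+t\equiv i \pmod L$. By (7), $h$ is finite and convex. Also $h\prec H^p$, because on layer $i$
$$H^p(z)=\max\{-\langle\mu,z\rangle:\mu\in Z,\ \langle\mu,p_i\rangle=b_0\}.$$

On layer $i+1$, the map $T^p$ is the operator $T$ with both players restricted to $p_{i+1}$-greedy actions. Fix $u$ in that layer and a history of length $t\ge1$ with $j+t\equiv i$. Let Min continue with those of her greedy actions that minimise the expectation of $u$. Max is greedy too, so $\langle\mu_{t+1},u\rangle\le\langle\mu_t,T^pu\rangle$. Since $\langle\mu_t,q\rangle\ge r(\mu_t)$,
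$$-\langle\mu_t,q+T^pu\rangle-e_t\le-\langle\mu_{t+1},u\rangle-e_{t+1}\le h(u).$$
Thus $h$ is a $0$-potential of $T^p$.

**Step 4: the cover.** Apply Proposition 8 with $\Lambda=\{0\}$ and accuracy $\varepsilon'=\varepsilon/(1+R)$. Take the maximum of the resulting potential over the layers, and add $\varepsilon'\|\cdot\|$. This gives an $\varepsilon$-certificate $h$ with $h\ge H+\varepsilon'\|\cdot\|$.

Its region contains every distribution at $\ell_1$-distance less than $\varepsilon'$ from $Z$. The remaining distributions form a compact subset of $\bigcup_kO_k$, so they lie in a single $O_k$. ∎

### B.3 Proofs of Theorem 3 and Corollary 2

**The upper game.** Let $r$ be continuous and concave, and fix $\varepsilon>0$. The function $r$ is the infimum of its affine majorants, and affine functions on the simplex are linear. By compactness, some minimum $r'$ of finitely many linear functions is within $\varepsilon$ of $r$.

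Apply Theorem 1 to $r'-c$ for each of the finitely many $c\in\varepsilon\mathbb Z$ with $|c|\le\max|r|+3\varepsilon$. Let $C$ be the largest constant obtained. For the reward $r$, every such $c$, and every initial distribution,
$$\text{Min guarantees }c+\varepsilon,\quad\text{or}\quad\text{Max guarantees }c-2\varepsilon,\tag{8}$$
in each case with constant $C$.

Let $v(\mu)$ be the supremum of the numbers that Max guarantees from $\mu$. For $c\in(v+2\varepsilon,v+3\varepsilon]$ the second alternative is impossible, so Min guarantees $v+4\varepsilon$. For $c\in[v-2\varepsilon,v-\varepsilon)$ the first is impossible, so Max guarantees $v-4\varepsilon$, using the stationary strategy of B.1. As $\varepsilon$ is arbitrary, the theorem follows for the upper game.

**The lower game.** Split each round in two. In the first half, action $\alpha$ at $s\in S_{\max}$ leads to a new state $(s,\alpha)$, and each $s\in S_{\min}$ moves to a new copy $s'$. In the second half, $(s,\alpha)$ moves according to $\Delta(s,\alpha)$, while Min chooses at $s'$ among the original actions of $s$.

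Use the reward $r$ composed with the projection onto $S$. It is continuous and concave. From a distribution on $S$, two rounds of the new upper game form one round of the original lower game, with its reward paid twice. ∎

All choices in B.1 can be made as semialgebraic functions of the observed distributions and, for the second mover, of the announced action. Restricting to Borel strategies as in [1] therefore changes neither value.

**Proof of Corollary 2.** Let $Z\subseteq K$ be the set of distributions from which Max can stay in $K$. Put $H(u)=\sup_{\mu\in Z}-\langle\mu,u\rangle$ and $Q=\{0\}$. By (2), $H$ is an invariant. It is $0$-good, since $H^p$ is itself a $0$-potential of $T^p$.

Proposition 8, followed by a maximum over the layers, gives an $\varepsilon$-certificate with $H\le h\le h(0)+H+\varepsilon\|\cdot\|$. The polytope $\{\nu\in\mathcal D(S):E(\nu)>-\infty\}$ contains $Z$ by the first inequality. It lies within $\varepsilon$ of $K$ by the second. By (6), Max can stay in it. ∎

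### B.4 Proof of Theorem 6

First we approximate entropy effectively. Let $\nu$ range over the distributions proportional to vectors in $\{1,\dots,M+1\}^S$. For every $\mu$, one of them satisfies $\nu\ge\frac{M}{M+n}\mu$. Together with Gibbs' inequality, this gives
$$0\le\min_\nu\langle\mu,-\log_2\nu\rangle-\mathrm{Ent}(\mu)\le\log_2(1+n/M).$$
Choosing $M$ large and rounding the logarithms yields a rational $r'$ within $\varepsilon$ of entropy.

Fix a rational $c$ and consider the reward $r'-c$. A first-order formula over the real field defining $O_k$ can be computed from $k$. Indeed, rule (B) quantifies over the $nL$ coordinates of $p$, the number $b$, a starting position, and a game of bounded length.

For $k=1,2,\dots$, use Tarski's procedure [21] to decide whether some $\varepsilon$-certificate $h$ with at most $k$ affine pieces satisfies
$$h(0)\le k\qquad\text{and}\qquad O_k\cup D(h)=\mathcal D(S).$$
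By Theorem 1 this search stops. Then $k^2R+k$ is a valid constant in (8). Running the search on the grid of thresholds in B.3 computes $C$.

For the gap problem, run the search at the given threshold $c$ with $\varepsilon=\varepsilon_0/3$, and test whether $\mu_0\in O_k$. If so, the value is at most $c+\varepsilon<c+\varepsilon_0$. If not, it is at least $c-2\varepsilon>c-\varepsilon_0$. Either outcome decides the promise. The reduction of the lower game to the upper game is effective. ∎

## C Sampled-Profile Semantics: Proof of Theorem 4

**Step 1: the arena.** Time is counted by a clock $\theta\in\mathbb Z_{10}$. A *decision state* records $\theta$, a slot $i\in\{0,\dots,4\}$, and a label, which is *wait*, *fire* or blank. Max owns it if $\theta$ is even, and Min owns it otherwise. Slots 1 and 2 are *partners*, as are slots 3 and 4.

Each player $P$ also has four *timers* $(P,i)$, for $1\le i\le4$. A timer consists of one single-action state per clock value. It keeps its mass except as described below.

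A *round* consists of Max's turn, at steps 0–4, and Min's turn, at steps 5–9. The five steps of $P$'s turn act as follows.

1. In each slot, $P$ chooses the label *wait* or *fire*.
2. In slots $i\ge1$, mass labelled *fire* moves to the partner slot, and labels are erased. At the same time, timer $(P,i)$ releases a fraction $1-\rho_i$ of its mass into slot $i$, with blank label. Slot 0 keeps its label.
3. In each slot $i\ge1$, $P$ again chooses *wait* or *fire*. Slot 0 keeps its label.
4. In slots $i\ge1$, mass labelled *fire* moves to the partner slot. Of the mass that arrives in slot $i$ in this way, a fraction $\varepsilon_{P,i}$ is diverted into timer $(P,i)$. All labels are erased.
5. Only the clock advances.

Every decision state has one further action, *freeze*, defined in Step 2.

Initially the timers are empty and each slot holds one blank *lump* of mass close to $1/5$. A move is *legal* if it freezes no lump and does not produce both labels *wait* and *fire*. In legal play, exactly five decision states are occupied at all times. In each turn the active player either *waits* or *fires*.

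**Step 2: enforcing legality.** Put $\sigma_\theta=(-1)^\theta$. For an unordered pair of distinct decision states, define $J$ as follows:

- If both have clock $\theta$, then $J=11\sigma_\theta$ when their labels are *wait* and *fire*, and $J=-\sigma_\theta$ otherwise.
- If their clocks are $\theta$ and $\theta+1$, then $J=-11\sigma_\theta$.
- In all other cases, $J=0$.

Suppose that the first illegal move occurs at clock $\theta$, and that the other player freezes all remaining lumps at the next step. The five lumps are then frozen at five distinct states. Let $\Sigma$ be the sum of $J$ over their ten pairs.

If all five were frozen at clock $\theta$, then $\sigma_\theta\Sigma=-10$. Otherwise some pair contributes $-11$ to $\sigma_\theta\Sigma$, and each other pair contributes at most $1$. In either case $\sigma_\theta\Sigma\le-2$.

We now turn $\Sigma$ into entropy. For each pair $\{s',s''\}$, taken in a fixed order, create eleven *blocks*, with types $\tau\in\{-1,0,1\}$ that sum to $J(s',s'')$. A block has five absorbing cells, numbered 0 to 4.

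Freezing at $s$ leads to a common sink with probability $1-\kappa$, and otherwise to a uniformly chosen block. Within a block for $\{s',s''\}$, mass from $s'$ spreads evenly over cells $\{1,2\}$, and mass from $s''$ spreads evenly over cells $\{2+\tau,3+\tau\}$. All other mass goes to cell 0. The equal mixture of the two spreads has entropy $3/2+\tau/2$.

The numbers of blocks with zero, one and two frozen members do not depend on which five states are frozen. So freezing five lumps of mass $1/5$ gives entropy
$$\mathrm{Ent}(\kappa,1-\kappa)+\kappa(A+A'\Sigma),$$
with constants $A>\log_25$ and $A'>0$. Choose a rational $\kappa\in(0,1)$ sufficiently close to a solution of $\mathrm{Ent}(\kappa,1-\kappa)+\kappa A=\log_25$.

By uniform continuity of entropy, there is $m_0>0$ with the following property whenever all lumps are close enough to $1/5$. After Max is punished in this way, the entropy stays below $\log_25-m_0$. After Min is punished, it stays above $\log_25+m_0$. This holds whatever happens to the small remaining mass.

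**Step 3: legal play.** Choose small positive rationals $\delta$, $\eta$ and $\varepsilon$, in this order, each sufficiently small in terms of the previous ones. All constants in $O(\cdot)$ are absolute. Put $B=\delta^{-4}$ and $\rho=B^{-2}$, and set

| $P$ | $s_P$ | $g_P$ | $g'_P$ |
|---|---|---|---|
| Max | $\varepsilon$ | $0$ | $3\eta$ |
| Min | $\varepsilon/B$ | $\eta$ | $0$ |

Let $\rho_1=\rho_2=\rho$ and $\rho_3=\rho_4=\rho^2$. Taking the minus sign for slots 1 and 3, put
$$\varepsilon_{P,1},\varepsilon_{P,2}=\frac{s_P\,\rho\,(1\mp g_P)}{2(1-\rho)},\qquad\varepsilon_{P,3},\varepsilon_{P,4}=\frac{s_P^2\,\rho^2(1\mp g'_P)}{2(1-\rho^2)}.$$
The timers always hold mass $O(\varepsilon)$.

Between turns, count each slot together with its two timers. Write the resulting masses of slots 1 to 4 as
$$\frac{1+\xi}5,\qquad\frac{1-\xi}5,\qquad\frac{1+\zeta}5,\qquad\frac{1-\zeta}5.$$
Slot 0 has mass $1/5$. Initially $\xi=0$ and $\zeta=2\eta$.

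Waiting leaves $\xi$ and $\zeta$ unchanged, and so does a player's first firing. In a later firing, each lump collects the mass released by its partner's timer. Suppose that $P$ last fired $k$ rounds earlier, and let $\tilde\xi,\tilde\zeta$ be the values just after that firing. Call $\beta=s_P\rho^k$ the *strength* of the current firing. As long as $|\xi|\le2\eta$ and $|\zeta|\le4\eta$ have held so far, its effect is
$$\xi\leftarrow\xi-\beta(\tilde\xi-g_P+e),\qquad\zeta\leftarrow\zeta-\beta^2(\tilde\zeta-g'_P+e'),\qquad|e|,|e'|\le\delta\eta.\tag{9}$$

To verify this, note that the previous firing put
$$\frac{s_P\rho}{5(1-\rho)}\bigl(\tilde\xi-g_P+O(\varepsilon)\bigr)$$
more mass into timer 1 than into timer 2. A fraction $(1-\rho)\rho^{k-1}$ of this difference is released now. Earlier loads contribute $O(\beta\rho\eta)$, by a geometric sum. The calculation for $\zeta$ is the same, with $s_P^2$ and $\rho^2$.

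The bounds on $\xi$ and $\zeta$ persist. While $\xi$ stays above $3\eta/2$, every firing whose predecessor lies in the same excursion decreases $\xi$. So the excursion contains at most three increases: the one that starts it and one for each player. Each is $O(\varepsilon\eta)$. The same argument applies below $-3\eta/2$, and to $\zeta$ at the levels $\pm7\eta/2$.

Step 2 therefore applies at every stage. Moreover, at every step of legal play, Taylor expansion and continuity give
$$\mathrm{Ent}(\mu_t)=\log_25-\frac{\xi^2+\zeta^2}{5\ln2}+O(\delta\eta^2).\tag{10}$$

**Step 4: a strategy for either player.** Fix a player $P$, with opponent $P'$, and a large integer $k$. Player $P$ fires in the first round and every $k$ rounds thereafter, and punishes the first illegal move of $P'$. Put
$$\alpha=s_P\rho^k,\qquad N=\lfloor\delta/\alpha^2\rfloor,\qquad W=10kN,\qquad1-\gamma=\frac1{\delta W}.$$
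A *period* runs from one firing of $P$ to the next. Consider the first $N$ periods of a legal play. Below, $\beta$ ranges over the strengths of the firings of $P'$.

The firings of $P$ move $\zeta$ by $O(N\alpha^2\eta)=O(\delta\eta)$ in total. Hence $\tilde\zeta=\zeta+O(\delta\eta)$ at every firing of $P'$. By (9),
$$|\zeta-g'_{P'}|\le|2\eta-g'_{P'}|\exp\Bigl(-\sum\beta^2\Bigr)+O(\delta\eta),\tag{11}$$
where the sum is over the firings so far. Call a time *early* if this sum is at most $1/\delta$, and *late* otherwise. At late times, $\zeta=g'_{P'}+O(\delta\eta)$.

The two grids of strengths interlace. Each $\beta$ is either at least $B\alpha$ or at most $\alpha/B$, and in the second case it follows a gap of at least $k\ $ rounds. The early firings therefore satisfy
$$\sum\beta\le\frac1{\delta B\alpha}+\frac{(N+1)\alpha}{B}=O(\delta^3/\alpha).\tag{12}$$

Let $d=\max\{0,|\xi-g_P|-\delta\eta\}$. Write $d_i$ for its value at the start of period $i$, and $b_i$ for the sum of the strengths $\beta$ in that period. By (9),
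$$d_{i+1}\le(1-\alpha)d_i+O(\eta b_i),$$
and $d\le d_i+O(\eta b_i)$ throughout the period. Summing over the wholly early periods and using (12), we obtain, for large $k$,
$$\sum_i(d_i+\eta b_i)=O\Bigl(\frac\eta\alpha+\frac{\eta\delta^3}{\alpha^2}\Bigr)=O(\delta^2\eta N).$$
At most one further period contains early times. So the early steps contribute $O((1-\gamma)\delta^2\eta W)=O(\delta\eta)$ to the normalised discounted sum of $d$.

**Step 5: the two bounds.** If $P$ is Max, then (11) gives
$$\xi^2+\zeta^2\le4\eta^2+O(\delta\eta^2+\eta d)$$
at early times. At late times the bound holds without the term $\eta d$, because $|\xi|\le2\eta$ and $\zeta=O(\delta\eta)$.

If $P$ is Min, then
$$\xi^2+\zeta^2\ge5\eta^2-O(\delta\eta^2+\eta d)$$
at early times. At late times this also holds without the term $\eta d$, because $\zeta=3\eta+O(\delta\eta)$.

The steps after the first $W$ have total weight at most $e^{-1/\delta}$, and $\xi^2+\zeta^2=O(\eta^2)$ there. They contribute an error of $O(\delta\eta^2)$.

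Finally, suppose that $P'$ moves illegally. By Step 2, apart from at most two steps, every later reward is better for $P$ than in any legal continuation. The weight of those two steps tends to zero with $k$.

As $k\to\infty$ we have $\gamma\to1$. The strategy of $P$ is pure, and the estimates hold on every play, so they also hold against randomised opponents. By (10), the discounted values $V_\gamma$ under $\mathsf{sp}$ satisfy
$$\limsup_{\gamma\to1}V_\gamma\ge\log_25-\frac{(4+O(\delta))\eta^2}{5\ln2},\qquad\liminf_{\gamma\to1}V_\gamma\le\log_25-\frac{(5-O(\delta))\eta^2}{5\ln2}.$$
For small $\delta$ the first bound exceeds the second. Hence $V_\gamma$ does not converge, and by (1) there is no uniform value. ∎
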